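\documentclass[seceq]{ptptex}
\usepackage{amsmath,amssymb}

\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cO}{{\cal O}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\notypesetlogo

\title{Exact Renormalization Reductions for Systems with Arbitrary Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}

\abst{
We prove that a weakly nonlinear system with delayed feedback can be reduced exactly to its critical modes, however long the delays are. The reduced equation contains the amplitudes at integer combinations of the delays, and its right-hand side is one and the same function for all delays. Both the smallness condition and the rate at which its memory fades are optimal. The reduction preserves bounded solutions, asymptotic stability and the leading Floquet exponents. Its expansion yields Goto's extended renormalization equation to every order, with error bounds that are uniform in the delays. We also show that the conventional, delay-free renormalization equation is valid for delays of order $\ve^{-\alpha}$ when $\alpha<1$, and fails in general at $\alpha=1$.
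}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

In a laser facing a distant mirror,\cite{LK} and in many other feedback systems, the returning signal is weak but its travel time exceeds every internal time scale. One would like to describe such a system by the amplitudes of its few undamped modes. The obstacle is that a long delay creates many characteristic roots near the imaginary axis.\cite{LWY} The spectral gap required by the center manifold theorem then closes.

The renormalization method obtains amplitude equations by absorbing the secular terms of a naive perturbation series into the integration constants.\cite{CGO} For ordinary differential equations it has a rigorous theory.\cite{Chiba,KM} Goto\cite{Goto} carried it over to systems with delay in two forms. The conventional form gives an equation without delay, and is proposed for delays of order one. The extended form gives an equation with delay, and is proposed for delays of order $\ve^{-\alpha}$, where $\ve$ is the small parameter. It agrees with multiple-scale calculations.\cite{PEGK,DC} It is formal, however: the existence of the amplitude function is assumed, and its justification is left open in Ref.~\citen{Goto}.

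The rigorous results known to us restrict either the delay or the equation. Averaging theorems\cite{Hale66,LW,LS} treat a fixed delay or, at first order, a delay of order $1/\ve$. Sanz-Serna and Zhu\cite{SZ} reach arbitrary order in the latter regime, over a bounded number of delay intervals, when the delay is a multiple of the forcing period. Center manifold normal forms\cite{FM} and higher-order phase reductions\cite{BRW} produce ordinary differential equations for a fixed delay. Inertial manifolds for small delay\cite{Driver,Chicone} need the product of the delay and the Lipschitz constant to be small. For scalar equations with large delay near an instability threshold, approximate amplitude equations have been justified in Ref.~\citen{YLWM}.

The aim of this paper is to remove the restriction on the delays, and to replace approximation by an exact statement. We study
\begin{equation}
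\dot x(t)=Lx_t+\ve\, g(x_t,x_{t-\tau_1},\dots,x_{t-\tau_m}),\qquad x(t)\in\R^n,
\label{eq:main}
\end{equation}
where $x_t(\theta)=x(t+\theta)$ for $-r\le\theta\le0$. Thus the unperturbed system may itself have a fixed delay $r\ge0$, and infinitely many damped modes. The delays $\tau=(\tau_1,\dots,\tau_m)\in[0,\infty)^m$ are arbitrary. Under a condition $q<1$ that does not involve $\tau$, we show that the bounded solutions of Eq.~\eqref{eq:main} correspond exactly to those of
\[
\dot a(t)=Ba(t)+R\Big(\big(a(t-j_1\tau_1-\dots-j_m\tau_m)\big)_{j_1,\dots,j_m\ge0}\Big),
\]
where $a$ is the vector of critical amplitudes and $R$ is independent of $\tau$.

The idea is to regard the delayed copies of $x$ as independent sites of an infinite lattice. The lattice equation does not contain $\tau$, and it keeps the spectral gap that Eq.~\eqref{eq:main} loses. Viewing successive delay intervals as coupled systems is an old device. It underlies the method of steps, the space-time picture of long delays,\cite{GP} and the finite chains of Ref.~\citen{SZ}. To the lattice we apply the classical Lyapunov--Perron method, whose sharp form without delay is due to Miklav\v{c}i\v{c}.\cite{Mik} To our knowledge, the resulting exact and delay-independent reduction is new.

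The paper proceeds as follows. In \S\ref{sec:exact} we establish the reduction, its optimality and its consequences for stability. In \S\ref{sec:extended} we expand it in $\ve$ and justify the extended renormalization method. In \S\ref{sec:conventional} we determine the range of the conventional method. In \S\ref{sec:conclusion} we compare the reductions and state their limitations.

\section{Exact Reduction Method}
\label{sec:exact}

We begin with a linear system, which shows the form of the reduction and the best that can be expected of it. We then prove that this best case holds for general nonlinear systems. Finally we treat initial value problems and stability. Throughout, $\ve>0$.

\subsection{Linear system}
\label{subsec:linear}

Consider one neutral and one damped mode,
\begin{equation}
\dot x_1(t)=\ve x_2(t-\tau),\qquad \dot x_2(t)=-x_2(t)+\ve x_1(t-\tau).
\label{eq:lin}
\end{equation}
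There is a solution with $x_1=\e^{\lambda t}$ whenever
\begin{equation}
\lambda(\lambda+1)=\ve^2\zeta^2,\qquad \zeta=\e^{-\lambda\tau}.
\label{eq:linchar}
\end{equation}
The branch $\lambda=(\sqrt{1+4\ve^2\zeta^2}-1)/2$ suggests the reduced equation
\[
\dot x_1(t)=\ve^2x_1(t-2\tau)-\ve^4x_1(t-4\tau)+2\ve^6x_1(t-6\tau)-\cdots .
\]
Its coefficients do not depend on $\tau$, and they decay at the geometric rate $2\ve$ per round trip. No closed equation for $x_1$ has a shorter memory uniformly in $\tau$, even if it is nonlinear or depends on $\tau$.

\begin{prop}\label{prop:sharp}
Let $0<\kappa<\min(1,2\ve)$. There is no constant $C$ such that, for every $\tau>0$, every bounded solution of Eq.~\eqref{eq:lin} on $(-\infty,0]$ satisfies
\[
|\dot x_1(0)|\le C\sup_{j\ge0}\kappa^j|x_1(-j\tau)| .
\]
\end{prop}

\pf Suppose that $C$ exists. For fixed $\tau$, the map $(x_1(-j\tau))_j\mapsto\dot x_1(0)$ is then a well-defined linear functional of norm at most $C$. Its domain is a subspace of the sequences $(a_j)$ with $\kappa^ja_j\to0$, normed by $\sup_j\kappa^j|a_j|$. By the Hahn--Banach theorem,
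\[
\dot x_1(0)=\sum_jc_jx_1(-j\tau),\qquad \sum_j|c_j|\kappa^{-j}\le C .
\]
The function $h_\tau(\zeta)=\sum_jc_j\zeta^j$ is analytic and bounded by $C$ in $|\zeta|<1/\kappa$. Every root of Eq.~\eqref{eq:linchar} with ${\rm Re}\,\lambda\ge0$ satisfies $\lambda=h_\tau(\e^{-\lambda\tau})$. By Montel's theorem, $h_{\tau_k}\to h$ locally uniformly along some sequence $\tau_k\to\infty$.

Take $\Omega>0$ so small that $c:=i\Omega(1+i\Omega)/\ve^2$ has $|c|<1$. Choose $\mu_k$ with $\e^{-2\mu_k}=c\,\e^{2i\Omega\tau_k}$ and $|{\rm Im}\,\mu_k|\le\pi$. Then ${\rm Re}\,\mu_k=-\frac12\log|c|>0$. For $\lambda=i\Omega+(\mu_k+\xi)/\tau_k$, Eq.~\eqref{eq:linchar} reads
\[
\e^{-2\xi}=\lambda(\lambda+1)/(\ve^2c).
\]
The right-hand side tends to $1$ uniformly in $|\xi|\le1$, so Rouch\'e's theorem gives roots $\xi_k\to0$. The corresponding $\lambda_k$ tend to $i\Omega$ and eventually have positive real part. A subsequence of $\e^{-\lambda_k\tau_k}$ converges to a square root $\zeta$ of $c$, and $h(\zeta)=i\Omega$.

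As $\Omega$ varies, we obtain infinitely many points of the unit disc at which
\[
(2h(\zeta)+1)^2=1+4\ve^2\zeta^2 .
\]
This identity therefore holds throughout $|\zeta|<1/\kappa$. That is impossible, because the right-hand side has simple zeros at $\pm i/(2\ve)$, which lie in this disc.
\epf

\subsection{Nonlinear system}
\label{subsec:nonlinear}

Let $X=C([-r,0],\R^n)$ with the supremum norm, for any chosen norm on $\R^n$. In Eq.~\eqref{eq:main}, $L:X\to\R^n$ is bounded and linear, and
\[
|g|\le G,\qquad |g(\varphi_0,\dots,\varphi_m)-g(\psi_0,\dots,\psi_m)|\le\ell\max_i\|\varphi_i-\psi_i\|
\]
with $\ell>0$. For motion in a bounded set, a polynomial nonlinearity is brought to this form by cutting it off outside the set. Fix $\eta>0$ such that no characteristic root of $\dot x=Lx_t$ has real part $-\eta$. We retain the $d$ roots, counted with multiplicity, that have ${\rm Re}\,\lambda>-\eta$.

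We use the standard spectral decomposition (Ref.~\citen{Hale77}, Chap.~7). There are bounded linear maps $\Phi:\R^d\to X$ and $\pi:X\to\R^d$ with $\pi\Phi=I$, a matrix $B$ whose eigenvalues are the retained roots, and a matrix $\Psi$, with the following property. Write $x_t=\Phi a(t)+y(t)$ with $a(t)=\pi x_t$. Then $\dot x=Lx_t+f(t)$ for $t\ge\sigma$ is equivalent to
\begin{equation}
\dot a=Ba+\Psi f,\qquad y(t)=T(t-\sigma)y(\sigma)+\int_\sigma^tK(t-s)f(s)\,ds .
\label{eq:voc}
\end{equation}
Here $T$ is the unperturbed semigroup on $\ker\pi$, and $K$ is the corresponding part of the fundamental matrix. The integral is taken pointwise in $\theta$ and belongs to $\ker\pi$. For some $M$ and some $\gamma>\eta$,
\[
\|T(t)\|,\ \|K(t)\|\le M\e^{-\gamma t}.
\]
In particular, if $f$ is bounded on a half-line $(-\infty,t_*)$, then $y(t)=\int_{-\infty}^tK(t-s)f(s)\,ds$ is the only bounded solution of the second equation there.

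For measurable $f$ on $(-\infty,0]$, put
\[
(\cG f)(s)=-\Phi\int_s^0\e^{B(s-\sigma)}\Psi f(\sigma)\,d\sigma+\int_{-\infty}^sK(s-\sigma)f(\sigma)\,d\sigma .
\]
Let $D$ be the operator norm of $\cG$ when both $f$ and $\cG f$ are measured by $\sup_{s\le0}\e^{\eta s}|\cdot|$. It is finite by the choice of $\eta$, and so is $c_0:=\sup_{s\le0}\e^{\eta s}\|\Phi\e^{Bs}\|$. Our small quantity is
\begin{equation}
q:=\ve\ell D .
\label{eq:q}
\end{equation}

Lattice sites are multi-indices $j\in\{0,1,2,\dots\}^m$, with $|j|=\sum_ij_i$ and unit vectors $e_i$. For a sequence $\ba=(a_j)$ in $\R^d$ we write
\[
(S^j\ba)_{j'}=a_{j+j'},\qquad |\ba|_\kappa=\sup_j\kappa^{|j|}|a_j| .
\]
For a function $a$ of time, $\ba(t)$ denotes the sequence $(a(t-j\cdot\tau))_j$. We put $\tau^*=\max_i\tau_i$.

\begin{thm}\label{thm:exact}
Suppose that $q<1$. There are maps $R$ and $H$, defined on all sequences, with values in $\R^d$ and $\ker\pi$, and independent of $\tau$, with the following properties.

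{\rm (i)} With $C_1=\|\Psi\|+D$, we have $|R|+\|H\|\le C_1G\ve$. For every $\kappa\in(q,1]$,
\begin{equation}
|R(\ba)-R(\bb)|+\|H(\ba)-H(\bb)\|\le\frac{C_1c_0\ell\,\ve}{\kappa-q}\,|\ba-\bb|_\kappa .
\label{eq:lip}
\end{equation}

{\rm (ii)} For every $\tau\in[0,\infty)^m$ and $t_*\le\infty$, the map $x\mapsto a$, $a(t)=\pi x_t$, is a bijection from the bounded solutions of Eq.~\eqref{eq:main} on $(-\infty,t_*)$ onto the bounded solutions on that interval of
\begin{equation}
\dot a(t)=Ba(t)+R(\ba(t)).
\label{eq:red}
\end{equation}
Its inverse is
\begin{equation}
x_t=\Phi a(t)+H(\ba(t)).
\label{eq:lift}
\end{equation}
\end{thm}

\pf First, we construct $R$ and $H$. Given $\ba$, consider for $s\le0$ the lattice problem
\begin{equation}
u_j(s)=\Phi\e^{Bs}a_j+(\cG f_j)(s),\qquad
f_j(s)=\ve g\big(u_j(s),u_{j+e_1}(s),\dots,u_{j+e_m}(s)\big).
\label{eq:lattice}
\end{equation}
The delays do not occur in it. Write it as $\bff=\cN_\ba\bff$, and use the complete norm
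\[
\|\bff\|_\kappa=\sup_{j,\,s\le0}\kappa^{|j|}\e^{\eta s}|f_j(s)| .
\]
Passing from $j$ to $j+e_i$ costs a factor $1/\kappa$. Hence
\[
\|\cN_\ba\bff-\cN_\bb\tilde\bff\|_\kappa\le\frac{\ve\ell c_0}{\kappa}|\ba-\bb|_\kappa+\frac q\kappa\|\bff-\tilde\bff\|_\kappa .
\]
Every component of $\cN_\ba\bff$ is continuous and bounded by $\ve G$. Thus $\cN_\ba$ has a unique fixed point $F(\ba)$, the same for all $\kappa\in(q,1]$, and
\begin{equation}
\|F(\ba)-F(\bb)\|_\kappa\le\frac{\ve\ell c_0}{\kappa-q}|\ba-\bb|_\kappa,\qquad
\|\bff-F(\ba)\|_\kappa\le\frac{\kappa}{\kappa-q}\|\bff-\cN_\ba\bff\|_\kappa .
\label{eq:fix}
\end{equation}
Define
\[
R(\ba)=\Psi F_0(\ba)(0),\qquad H(\ba)=(\cG F_0(\ba))(0).
\]
Part (i) follows.

Next, we use the two symmetries of Eq.~\eqref{eq:lattice}. Uniqueness gives $F_j(\ba)=F_0(S^j\ba)$. Let $u_j$ belong to the fixed point, and put $\hat a_j(s)=\pi u_j(s)$. For $s_0\le0$, the translate $F(\ba)(s_0+\cdot)$ solves Eq.~\eqref{eq:lattice} with the data $\hat\ba(s_0)$, and so equals $F(\hat\ba(s_0))$. Consequently, for $s\le0$,
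\begin{equation}
\frac{d\hat a_j}{ds}=B\hat a_j+R(S^j\hat\ba),\qquad u_j=\Phi\hat a_j+H(S^j\hat\ba),\qquad \hat\ba(0)=\ba .
\label{eq:latticeODE}
\end{equation}

Finally, we return to the delays. Let $x$ be a bounded solution, and let $f(t)$ be the perturbation term of Eq.~\eqref{eq:main} along it. Fix $t$. By Eq.~\eqref{eq:voc}, the functions
\[
u_j(s)=x_{t+s-j\cdot\tau},\qquad f_j(s)=f(t+s-j\cdot\tau)
\]
solve Eq.~\eqref{eq:lattice} with the data $\ba(t)$. Evaluation at $j=0$, $s=0$ gives Eqs.~\eqref{eq:red} and \eqref{eq:lift}. In particular, $x\mapsto a$ is injective.

Conversely, let $a$ be a bounded solution of Eq.~\eqref{eq:red}, and put $u(t)=\Phi a(t)+H(\ba(t))$. Fix $t$, and solve Eq.~\eqref{eq:lattice} with the data $\ba(t)$. Both $\hat\ba(s)$ and $\ba(t+s)$ satisfy the differential equation in Eq.~\eqref{eq:latticeODE}, and they agree at $s=0$. Since $R$ is bounded, their difference is locally bounded in $|\cdot|_1$. Gronwall's inequality and Eq.~\eqref{eq:lip} with $\kappa=1$ show that it vanishes. Therefore $u_j(s)=u(t+s-j\cdot\tau)$ for all $j$. The equation for $j=0$ now says that $u$ satisfies Eq.~\eqref{eq:voc} with the forcing $\ve g(u(\cdot),u(\cdot-\tau_1),\dots,u(\cdot-\tau_m))$. Hence $u(t)=x_t$ for a bounded solution $x$ of Eq.~\eqref{eq:main}, and $\pi x_t=a(t)$.
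\epf

By Eq.~\eqref{eq:lip} with $\kappa<1$, the bijection and its inverse are continuous for locally uniform convergence on uniformly bounded families. They commute with time translation. They therefore give a topological conjugacy on the complete trajectories in any bounded set.

The constants in Theorem~\ref{thm:exact} cannot be improved. For Eq.~\eqref{eq:lin}, take $r=0$, the maximum norm and $\eta=1/2$, and clip the components of $g$ to $[-1,1]$. Then $\ell=1$ and
\[
(\cG f)(s)=\Big(-\int_s^0f_1(\sigma)\,d\sigma,\ \int_{-\infty}^s\e^{-(s-\sigma)}f_2(\sigma)\,d\sigma\Big).
\]
Thus $D=2$ and $q=2\ve$. Since $R(0)=0$ and bounded solutions can be rescaled, Eq.~\eqref{eq:lip} implies the inequality of Proposition~\ref{prop:sharp}. It follows that Eq.~\eqref{eq:lip} fails for every $\kappa<q$, and that for $q\ge1$ it fails for every $\kappa<1$. So {\it the threshold $q<1$ and the memory rate $q$ are both optimal}.

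\subsection{Initial value problem}

A solution with an arbitrary history obeys the reduced equation up to a decaying transient. Fix $\kappa\in(q,1)$ and set
\begin{equation}
\nu=\min\{\eta,\ \log(1/\kappa)/\tau^*\},
\label{eq:nu}
\end{equation}
with $\nu=\eta$ if $\tau^*=0$. Then $\e^{\nu j\cdot\tau}\le\kappa^{-|j|}$.

\begin{thm}\label{thm:ivp}
Let $x$ solve Eq.~\eqref{eq:main} for $t\ge0$, with any continuous history. Put $a(t)=\pi x_t$ for $t\ge0$ and $a(t)=\e^{Bt}a(0)$ for $t<0$. Put $y(0)=x_0-\Phi a(0)$ and $E=\max\{2G,\ell M\|y(0)\|\}$. Then, for $t>0$,
\begin{multline}
|\dot a(t)-Ba(t)-R(\ba(t))|+\|x_t-\Phi a(t)-H(\ba(t))-T(t)y(0)\|\\
\le\frac{C_1E\kappa}{\kappa-q}\,\ve\,\e^{-\nu(t-\tau^*)} .
\label{eq:ivp}
\end{multline}
\end{thm}

\pf Let $f$ be the perturbation term along $x$ for $t\ge0$, and let $f=0$ for $t<0$. For all real $t$, put
\begin{align*}
u(t)&=\Phi a(t)+\int_{-\infty}^tK(t-s)f(s)\,ds,\\
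w(t)&=f(t)-\ve g(u(t),u(t-\tau_1),\dots,u(t-\tau_m)).
\end{align*}
For $t\ge0$ we have $x_t-u(t)=T(t)y(0)$. Hence $|w(t)|\le\ve\ell M\|y(0)\|\e^{-\gamma(t-\tau^*)}$ for $t\ge\tau^*$. Also $|w|\le2\ve G$ everywhere. So $|w(t)|\le\ve E\e^{-\nu(t-\tau^*)}$ for all $t$.

Fix $t$ and take $f_j(s)=f(t+s-j\cdot\tau)$. With the data $\ba(t)$, the first formula in Eq.~\eqref{eq:lattice} gives $u_j(s)=u(t+s-j\cdot\tau)$. Therefore
\[
\|\bff-\cN_{\ba(t)}\bff\|_\kappa=\sup_{j,\,s\le0}\kappa^{|j|}\e^{\eta s}|w(t+s-j\cdot\tau)|\le\ve E\e^{-\nu(t-\tau^*)},
\]
by Eq.~\eqref{eq:nu}. Apply the second inequality in Eq.~\eqref{eq:fix}, and evaluate $\Psi f_0$ and $\cG f_0$ at $s=0$.
\epf

For small $\ve$ and long delay, the choice $\kappa=2q$ shows that the transient shrinks by a factor $\cO(\ve)$ per round trip. This order is optimal too. For the system $\dot x_1=0$, $\dot x_2=-x_2+\ve x_2(t-\tau)$ we have $H=0$. It has a real solution $x_2=\e^{\lambda t}$ with $\e^{\lambda\tau}=\ve/(1+\lambda)$, and this factor tends to $\ve$ as $\tau\to\infty$.

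\subsection{Stability}

We now prove an analogue of the Pliss reduction principle\cite{Pliss} for arbitrary delay. Equation~\eqref{eq:main} defines a semiflow on $C([-r-\tau^*,0],\R^n)$. For Eq.~\eqref{eq:red} we use the continuous histories $\psi$ on $(-\infty,0]$ with $\e^{\nu s}\psi(s)\to0$ as $s\to-\infty$, normed by $\sup_s\e^{\nu s}|\psi(s)|$. By Eqs.~\eqref{eq:lip} and \eqref{eq:nu}, the right-hand side of Eq.~\eqref{eq:red} is globally Lipschitz on this space. It therefore defines a continuous semiflow there.

\begin{thm}\label{thm:stab}
Suppose that $q<\kappa<1$, and let $\tau$ be arbitrary.

{\rm (i)} Let $\cA$ be a compact invariant set of Eq.~\eqref{eq:main}. Let $\cA'$ be the set of amplitude histories $a|_{(-\infty,0]}$ of the complete solutions in $\cA$. Then $\cA$ is asymptotically stable if and only if $\cA'$ is asymptotically stable for Eq.~\eqref{eq:red}.

{\rm (ii)} Let $g$ be $C^1$, and let $x$ be a bounded complete solution with amplitude $a$. Consider the solutions of the variational equations along $x$ and along $a$ that are $\cO(\e^{-\nu t})$ as $t\to-\infty$. The projection $\pi$ maps the former bijectively onto the latter. In particular, for equilibria and periodic orbits, the characteristic or Floquet exponents with real part greater than $-\nu$ coincide, with multiplicities.
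\end{thm}

\pf (i) Both semiflows have the following compactness property. If a sequence of orbits stays in a bounded set during times $t_k\to\infty$, then, after the end times are shifted to $0$, a subsequence converges at each $t\le0$ to an orbit on $(-\infty,0]$. This follows from the Arzel\`a--Ascoli theorem. For Eq.~\eqref{eq:red} one also uses that the initial history contributes only $\cO(\e^{-\nu t_k})$ to the norm. The same argument shows that the invariant set $\cA'$ is compact.

For such semiflows, asymptotic stability of a compact invariant set is equivalent to the following classical condition:
\begin{quote}
$(*)$ For some $\delta_0>0$, every backward orbit that stays within distance $\delta_0$ of the set lies in the set.
\end{quote}
We recall the argument. Assume $(*)$ and let $\delta<\delta_0$. By compactness there is $t_\delta$ such that an orbit that has stayed within $\delta_0$ for a time at least $t_\delta$ is within $\delta$. Orbits that start close enough are within $\delta$ during $[0,t_\delta]$. They can then never reach distance $\delta_0$, so they stay within $\delta$ and converge to the set.

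Conversely, assume asymptotic stability, and take the closed $\delta_0$-neighborhood inside the basin. A backward orbit in it has a limit point as $t\to-\infty$, and the forward orbit of that point tends to the set. So the backward orbit comes arbitrarily close to the set at arbitrarily early times. By stability it lies in the set.

It remains to transfer $(*)$. By Eq.~\eqref{eq:lift}, the state of a bounded backward solution $x$ is a Lipschitz function of its amplitude history. This function maps $\cA'$ into $\cA$. Hence $(*)$ for $\cA$ implies $(*)$ for $\cA'$.

For the converse, let $x^k$ be backward orbits within $1/k$ of $\cA$. Their amplitude histories approach $\cA'$ uniformly in time. Otherwise, shifting time and passing to a limit would give a backward solution in $\cA$ whose amplitude history is not in $\cA'$. If $(*)$ holds for $\cA'$, these histories lie in $\cA'$ for large $k$. Then $x^k$ lies in $\cA$, which proves $(*)$ for $\cA$.

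(ii) For $|\bb|_\kappa<\infty$, linearize Eq.~\eqref{eq:lattice}:
\begin{equation}
v_j=\Phi\e^{Bs}b_j+\cG\phi_j,\qquad
\phi_j=\ve g'(u_j,u_{j+e_1},\dots,u_{j+e_m})[v_j,v_{j+e_1},\dots,v_{j+e_m}] .
\label{eq:var}
\end{equation}
This is again a contraction in $\|\cdot\|_\kappa$, with constant $q/\kappa$. Put $R'(\ba)\bb=\Psi\phi_0(0)$ and $H'(\ba)\bb=(\cG\phi_0)(0)$. Both are bounded by a constant times $|\bb|_\kappa$.

They are the directional derivatives of $R$ and $H$. Indeed, $(F(\ba+h\bb)-F(\ba))/h$ solves Eq.~\eqref{eq:var} with $g'$ replaced by its mean over a segment. These means are bounded by $\ell$, and they converge to $g'$ for each $j$ and $s$ as $h\to0$. Each term of the Neumann series converges pointwise by dominated convergence, and the series has a geometric majorant.

Now repeat the last three paragraphs of the proof of Theorem~\ref{thm:exact} with Eq.~\eqref{eq:var} in place of Eq.~\eqref{eq:lattice}. Boundedness was used there at three points, and the bound $\cO(\e^{-\nu t})$ suffices at each. First, $T(t-\sigma)y(\sigma)\to0$ as $\sigma\to-\infty$, because $\nu<\gamma$. Second, the shifted data and forcings have finite $|\cdot|_\kappa$ and $\|\cdot\|_\kappa$ norms, by Eq.~\eqref{eq:nu}. Third, Gronwall's inequality applies in $|\cdot|_\kappa$, because $|S^j\bb|_\kappa\le\kappa^{-|j|}|\bb|_\kappa$. The inverse map is $\Phi b(t)+H'(\ba(t))\bb(t)$, which is again $\cO(\e^{-\nu t})$.

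If $x$ has period $T_0$, the bijection commutes with translation by $T_0$. It therefore identifies the generalized eigenspaces of this translation for all multipliers of modulus greater than $\e^{-\nu T_0}$.
\epf

No hyperbolicity is assumed in part (i). For long delay, part (ii) covers every mode that decays by less than the factor $\kappa$ in the time $\tau^*$, however many such modes there are.

\section{Extended Renormalization Method}
\label{sec:extended}

In this section we expand the exact reduction in $\ve$ and remove its secular terms. We then bound the error and compare the result with Ref.~\citen{Goto}.

We assume that all characteristic roots of $\dot x=Lx_t$ have ${\rm Re}\,\lambda\le0$, and that those on the imaginary axis are semisimple. We retain exactly these, and choose the basis so that $B$ is skew-symmetric. Any resonances among the frequencies are allowed. We take $g$ to be a polynomial in $\ve$ and in finitely many bounded linear functionals of its arguments.

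Fix an order $N\ge1$ and a radius $\rho$. We cut off $g$ smoothly in those functionals, leaving it unchanged on arguments of norm at most $\rho+\|\Phi\|\|\pi\|\rho+1$. Then \S\ref{sec:exact} applies for small $\ve$, with $\kappa=2q$. From now on, constants and smallness conditions may depend on $L,g,N,\rho$, but {\it not on $\tau$}. A superscript $N$ denotes truncation after the order $\ve^N$.

\subsection{Renormalization equation}

First, we solve Eq.~\eqref{eq:lattice} by naive perturbation theory. Put $u_j^{(0)}(s)=\Phi\e^{Bs}a_j$. For $k\ge1$, let $f_j^{(k)}$ be the coefficient of $\ve^k$ in the uncut polynomial $\ve g$ evaluated on $\sum_l\ve^lu^{(l)}$, and put $u_j^{(k)}=\cG f_j^{(k)}$. By induction, $f_0^{(k)}$ and $u_0^{(k)}$ are polynomials in the $a_j$ with $|j|\le k$. Their coefficients are $\cO((1+|s|)^{k-1})$ and $\cO((1+|s|)^k)$, respectively. Put $R_k=\Psi f_0^{(k)}(0)$ and $H_k=u_0^{(k)}(0)$.

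The independent constants $a_j$ take the place of the values of the amplitude function that is postulated in Ref.~\citen{Goto}.

\begin{lem}\label{lem:exp}
Uniformly for $|\ba|_1\le\|\pi\|\rho$,
\[
R(\ba)=\sum_{k=1}^N\ve^kR_k(\ba)+\cO(\ve^{N+1}),\qquad H(\ba)=\sum_{k=1}^N\ve^kH_k(\ba)+\cO(\ve^{N+1}).
\]
\end{lem}

\pf Let $\bff^N=\sum_{k=1}^N\ve^k\bff^{(k)}$ and $\sigma=\ve(1+|s|)$. If $\sigma$ is below a small constant, then $\|\cG f^N_j(s)\|\le1$, so the cutoff is inactive. The residual $\bff^N-\cN_\ba\bff^N$ at $(j,s)$ is then a finite sum of terms of orders $k>N$, each $\cO(\ve\sigma^{k-1})$. For larger $\sigma$, the residual is $\cO(\ve(1+\sigma^{N-1}))$, because $g$ is bounded.

In both cases it is $\cO(\ve\sigma^N)=\cO(\ve^{N+1}(1+|s|)^N)$. Its norm $\|\cdot\|_1$ is therefore $\cO(\ve^{N+1})$. Apply Eq.~\eqref{eq:fix} with $\kappa=1$.
\epf

Next, we renormalize. Call a formal series in $\ve$ {\it local} if its $k$th coefficient is a polynomial in the variables with $|j|\le k$. For a local series $U$, write $\mathbf U(\bz)=(U(S^j\bz))_j$. Substituting $\mathbf U$ into a local series gives a local series. We seek local series $U=z_0+\sum_{k\ge1}\ve^kU_k$ and $V=\sum_{k\ge1}\ve^kV_k$ such that
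\begin{equation}
\sum_j\partial_jU(\bz)\,\big[Bz_j+V(S^j\bz)\big]=BU(\bz)+\sum_{k\ge1}\ve^kR_k(\mathbf U(\bz)),
\label{eq:conj}
\end{equation}
where $\partial_j=\partial/\partial z_j$. At the order $\ve^k$ this reads
\[
{\cal L}U_k+V_k=Y_k,\qquad {\cal L}U_k:=\frac{d}{ds}\Big|_{s=0}\e^{-Bs}U_k(\e^{Bs}\bz).
\]
Here $Y_k$ is a polynomial in the $z_j$ with $|j|\le k$, known from lower orders.

On the finite-dimensional space of such polynomials of bounded degree, ${\cal L}$ generates a bounded group. The space is therefore the direct sum of the kernel and the range of ${\cal L}$. We take $V_k$ to be the kernel component of $Y_k$, and $U_k$ to be the unique solution in the range. Then $V_k(\e^{Bs}\bz)=\e^{Bs}V_k(\bz)$.

The extended renormalization equation of order $N$ is
\begin{equation}
\dot Z(t)=BZ(t)+V^N(\mathbf Z(t)).
\label{eq:RG}
\end{equation}
It contains only the delays $j\cdot\tau$ with $|j|\le N$, and the polynomials $V_k$ do not depend on $\tau$.

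To see the connection with secular terms, write a formal lattice solution as $z_j=\e^{Bs}A_j(s)$. At each order, $A_j(s)$ is a polynomial in $s$, while $\e^{-Bs}U_k(\e^{Bs}\mathbf A)$ contains only nonzero frequencies. Thus $A_0(s)$ collects exactly the non-oscillating terms of the naive series for $\e^{-Bs}a_0(s)$. This is the prescription of Ref.~\citen{Goto}, applied to the critical projection of $x$.

Finally, let $P=a_0+\cO(\ve)$ be the local series for which $\mathbf P$ is the formal inverse of $\mathbf U$. It is found recursively. Define also
\[
W(\bz)=\Phi U(\bz)+\sum_{k\ge1}\ve^kH_k(\mathbf U(\bz))=\Phi z_0+\cO(\ve).
\]

\subsection{Error estimates}

Put $t_N=(N+1)\big(\tau^*+\eta^{-1}\log(1/\ve)\big)$.

\begin{thm}\label{thm:RG}
Let $\ve$ be small and $\tau$ arbitrary. Let $x$ solve Eq.~\eqref{eq:main} for $t\ge0$, with $\|x_t\|\le\rho$ for $-\tau^*\le t\le t_*$. Define $a$ as in Theorem~\ref{thm:ivp}, and put $z(t)=P^N(\ba(t))$. Then, for $t_N\le t\le t_*$,
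\begin{equation}
|\dot z(t)-Bz(t)-V^N(\bz(t))|+\|x_t-W^N(\bz(t))\|\le C\ve^{N+1}.
\label{eq:defect}
\end{equation}
\end{thm}

\pf Since $\e^{Bt}$ is orthogonal, $|\ba(t)|_1\le\|\pi\|\rho$. For $t\ge t_N$,
\[
\e^{-\nu(t-\tau^*)}\le\max\{\ve^{N+1},\kappa^N\}=\cO(\ve^N),\qquad \|T(t)y(0)\|=\cO(\ve^{N+1}).
\]
For $|j|\le N$, Theorem~\ref{thm:ivp} and Lemma~\ref{lem:exp} at the time $t-j\cdot\tau$ give
\[
\dot a(t-j\cdot\tau)=Ba(t-j\cdot\tau)+R^N(S^j\ba(t))+\cO(\ve^{N+1}\kappa^{-|j|}).
\]
By locality, $\partial_jP^N=\cO(\ve^{|j|})$, and $\ve/\kappa$ is a constant. Hence, writing $\ba=\ba(t)$,
\[
\dot z(t)=\sum_{|j|\le N}\partial_jP^N(\ba)\big[Ba_j+R^N(S^j\ba)\big]+\cO(\ve^{N+1}).
\]
Equation~\eqref{eq:conj} says that $\mathbf U$ formally conjugates two lattice vector fields, so $\mathbf P$ conjugates them in the other direction. The last sum is therefore
\[
BP^N(\ba)+V^N(\mathbf P^N(\ba))+\cO(\ve^{N+1}).
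\]
The remainder is a polynomial in $\ve$ and in finitely many bounded variables, with coefficients independent of $\tau$. Since $S^j\ba(t)=\ba(t-j\cdot\tau)$, we have $\mathbf P^N(\ba(t))=\bz(t)$. This proves the first estimate.

Likewise, Theorem~\ref{thm:ivp} and Lemma~\ref{lem:exp} give $x_t=\Phi a_0+H^N(\ba)+\cO(\ve^{N+1})$. By the definition of $W$, this equals $W^N(\mathbf P^N(\ba))+\cO(\ve^{N+1})$.
\epf

The bound \eqref{eq:defect} holds for as long as the solution stays in the ball. To compare individual trajectories, let $V_p$ be the first nonzero coefficient of $V$, and let $N\ge p$. Take $t_0\ge t_N$, and let $Z$ solve Eq.~\eqref{eq:RG} with $Z=z$ on $[t_0-N\tau^*,t_0]$.

\begin{cor}\label{cor:traj}
The following bounds hold for $|z(t)-Z(t)|$ on $t_0\le t\le t_*$. Up to a constant factor, they also hold for $\|x_t-W^N(\mathbf Z(t))\|$.

{\rm (i)} The error is at most $\ve^{N+1-p}\exp(C\ve^p(t-t_0))$, as long as this number is at most $1$.

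{\rm (ii)} Suppose that $\tau_*:=\min_i\tau_i>0$. Suppose also that the propagator of the undelayed linearization
\[
\dot w=\big(B+\ve^p\partial_0V_p(\mathbf Z(t))\big)w
\]
has norm at most $M_0\e^{-b\ve^p(t-s)}$ for $t\ge s\ge t_0$, with $b>0$. Then there are $Q>1$ and $\delta_0>0$, depending on $M_0$ and $b$ but not on $\tau$, with the following property for small $\ve$. For every positive integer $J$ with $Q^J\ve^{N+1-p}\le\delta_0$, the error is at most $Q^J\ve^{N+1-p}$ for $t\le t_0+J\tau_*$.
\end{cor}

\pf Put $w=z-Z$. While $|w|\le1$, the Lipschitz constant of $V^N$ is $\cO(\ve^p)$. Part (i) follows from Eq.~\eqref{eq:defect} and Gronwall's inequality.

For part (ii), write $\dot w=(B+\ve^p\partial_0V_p(\mathbf Z))w+h$, where
\[
|h(t)|\le C\ve^p\Big(\max_{1\le|j|\le N}|w(t-j\cdot\tau)|+\ve|w(t)|+|w(t)|^2+\ve^{N+1-p}\Big).
\]
Let $w_J$ be the supremum of $|w|$ up to the time $t_0+J\tau_*$, so that $w_0=0$. Variation of constants gives
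\[
w_J\le Q_1\big(w_{J-1}+\ve w_J+w_J^2+\ve^{N+1-p}\big)
\]
with some $Q_1\ge1$. Choose $\delta_0$ and $\ve$ so that $Q_1(\ve+2\delta_0)\le1/2$. While $|w|\le2\delta_0$, we obtain $w_J\le2Q_1(w_{J-1}+\ve^{N+1-p})$. By induction, $w_J\le Q^J\ve^{N+1-p}\le\delta_0$ with $Q=4Q_1$. Hence the value $2\delta_0$ is never reached.

The statement about $x_t$ follows from Eq.~\eqref{eq:defect}.
\epf

Part (ii) is the useful one when $\ve^p\tau_*\gg1$, since part (i) may then cover less than one round trip. It gives the error $\ve^{N-p+1/2}$ over a number of round trips proportional to $\log(1/\ve)$, whatever their duration.

\subsection{Linear oscillator}

The first example of Ref.~\citen{Goto} is
\begin{equation}
\ddot x(t)+\omega^2x(t)+\ve x(t-\tau)=0 .
\label{eq:osc}
\end{equation}
All the series are linear here, so the shift $S$ can be treated as a commuting variable. In a complex coordinate, $B+V$ is the eigenvalue $i\sqrt{\omega^2+\ve S}$ of the lattice equation. Thus
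\[
\dot Z=i\omega Z+\frac{i\ve}{2\omega}Z(t-\tau)-\frac{i\ve^2}{8\omega^3}Z(t-2\tau)+\frac{i\ve^3}{16\omega^5}Z(t-3\tau)-\cdots .
\]
With $Z=\e^{i\omega t}A$, the truncation $N=2$ is the equation derived in \S3.1 of Ref.~\citen{Goto}. Theorem~\ref{thm:RG} justifies it, and every higher truncation, for all $\tau$.

\subsection{Nonlinear oscillator with two delays}

We add a long feedback loop to an oscillator of the type treated in \S2.2 of Ref.~\citen{Goto}:
\[
\dot x(t)=-\frac{\pi}{2r}x(t-r)+\ve\big(c_1x(t)-c_3x(t)^3+c\,x(t-\tau)\big).
\]
(In this subsection, $\pi$ is the number.) The critical roots are $\pm i\omega$ with $\omega=\pi/(2r)$, and infinitely many damped modes are eliminated. The derivative of the characteristic function at $i\omega$ is $\Delta=1+i\pi/2$. With $x\approx Z+\bar Z$, the first-order equation is
\[
\dot Z=i\omega Z+\frac{\ve}{\Delta}\big(c_1Z-3c_3|Z|^2Z+c\,Z(t-\tau)\big).
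\]
Suppose that $c_1<0\le c_3$, so that only the feedback can sustain an oscillation. The undelayed linearization satisfies
\[
\frac12\frac{d|w|^2}{dt}\le\frac{\ve}{|\Delta|^2}\Big(c_1-3c_3(2-|\Delta|)|Z|^2\Big)|w|^2 ,
\]
and $|\Delta|<2$. Hence the hypothesis of Corollary~\ref{cor:traj}(ii) holds along every solution, for every $c$ and every order $N$.

\section{Conventional Renormalization Method}
\label{sec:conventional}

We now determine when the delays can be removed from Eq.~\eqref{eq:RG}. The assumptions of \S\ref{sec:extended} remain in force.

\subsection{Range of validity}

Put $A(t)=\e^{-Bt}z(t)$ and $\Theta_j=\e^{-(j\cdot\tau)B}$. By the symmetry of $V$, Eq.~\eqref{eq:defect} gives
\begin{equation}
\dot A(t)=V^N\big((\Theta_jA(t-j\cdot\tau))_j\big)+\cO(\ve^{N+1}).
\label{eq:rot}
\end{equation}
The conventional method uses a single vector of integration constants. Its equation $\dot A=\Gamma(A)=\sum_{k\ge1}\ve^k\Gamma_k(A)$ is therefore the one whose formal flow $\varphi^s$ solves the extended equation:
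\begin{equation}
\Gamma(A)=V\big((\Theta_j\varphi^{-j\cdot\tau}(A))_j\big),\qquad
\varphi^s(A)=\sum_{l\ge0}\frac{s^l}{l!}(\Gamma\cdot\nabla)^lA .
\label{eq:conv}
\end{equation}
This determines the $\Gamma_k$ recursively. Treat the entries of $\Theta_j$ as bounded parameters. By induction, $\Gamma_k$ has degree at most $k-1$ in $\tau$, and the coefficient of $\ve^k$ in $\varphi^{-j\cdot\tau}$ has degree at most $k$.

\begin{thm}\label{thm:conv}
In the setting of Theorem~\ref{thm:RG}, let $\delta=\ve(1+\tau^*)$ be sufficiently small. Then
\[
|\dot A(t)-\Gamma^N(A(t))|\le C\ve\delta^N\qquad(t_N+N^2\tau^*\le t\le t_*).
\]
\end{thm}

\pf We show, for $k=0,\dots,N$, that $\dot A=\Gamma^k(A)+\cO(\ve\delta^k)$ when $t\ge t_N+kN\tau^*$. For $k=0$, with $\Gamma^0=0$, this follows from Eq.~\eqref{eq:rot}.

Assume it for some $k<N$. Let $t\ge t_N+(k+1)N\tau^*$ and $0\le s\le N\tau^*$. On bounded sets, $\Gamma^k$ and its derivatives are $\cO(\ve)$. Gronwall's inequality shows that $A(t-s)$ differs by $\cO(\delta^{k+1})$ from the image of $A(t)$ under the time $-s$ flow of $\Gamma^k$.

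Expand that flow in $s$ to degree $k$. The remainder is $\cO(\delta^{k+1})$. In the Taylor polynomial, the terms up to the order $\ve^k$ agree with those of $\varphi^{-s}$. The other terms are $\cO(\delta^{k+1})$, by the degree count above.

Insert this into Eq.~\eqref{eq:rot}. By Eq.~\eqref{eq:conv}, the terms up to the order $\ve^{k+1}$ form $\Gamma^{k+1}(A(t))$. All others are $\cO(\ve\delta^{k+1})$.
\epf

For $\tau^*$ of order $\ve^{-\alpha}$ with $\alpha<1$, Gronwall's inequality now gives the error $\cO(\ve^{N(1-\alpha)})$ in $A$ over times of order $1/\ve$. Any algebraic accuracy can thus be reached without delayed terms, in keeping with the theory of small delays.\cite{Driver,Chicone} In Ref.~\citen{Goto} the conventional method is rejected for all $\alpha>0$, because its second-order term has size $\ve^{2-\alpha}$. Theorem~\ref{thm:conv} shows that this term is a legitimate correction when $\alpha<1$.

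\subsection{Linear oscillator}

The range $\alpha<1$ cannot be enlarged. For Eq.~\eqref{eq:osc} we have $\Gamma(A)=\Lambda A$, where
\[
\Lambda=i\sqrt{\omega^2+\ve\e^{-i\omega\tau}\e^{-\Lambda\tau}}-i\omega
\]
as a formal series. Put $\xi=i\ve\tau\e^{-i\omega\tau}/(2\omega)$. The terms of highest degree in $\tau$ satisfy $\Lambda\tau=\xi\e^{-\Lambda\tau}$. For $\tau$ of order $1/\ve$, Lagrange inversion therefore gives the $N$th truncation as
\[
\Lambda^N\tau=p_N(\xi)+\cO(\ve),\qquad p_N(\xi)=\sum_{k=1}^N\frac{(-k)^{k-1}}{k!}\xi^k .
\]
Every order contributes to $\Lambda$ at the same size $\ve$.

On the other hand, a true characteristic root $i\omega+w/\tau$ with bounded $w$ satisfies $w\e^w=\xi+\cO(\ve)$. The entire function $p_N(\xi)\e^{p_N(\xi)}-\xi$ is not identically zero, so it has only isolated zeros. Away from these, the exponent predicted at order $N$ misses every true root by at least a constant times $\ve$. This produces an error of order one in a time of order $1/\ve$.

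\section{Discussion and Conclusions}
\label{sec:conclusion}

The two methods of Ref.~\citen{Goto} are successive approximations to one exact equation. Equation~\eqref{eq:red} eliminates the damped modes, and is valid for all delays once $q<1$. The extended renormalization equation is its normal form, truncated after $N$ round trips. Its residual is $\cO(\ve^{N+1})$ for all delays. The conventional equation also eliminates the memory, and its residual is $\cO(\ve\delta^N)$ with $\delta=\ve(1+\tau^*)$.

The exact equation carries information that no truncation can guarantee. It has the same bounded complete solutions as the original system, and it decides the asymptotic stability of every compact invariant set. Since $R$ does not depend on $\tau$, a single calculation serves for all delays, including several delays of very different sizes. The price is an infinite memory, and Proposition~\ref{prop:sharp} shows that this price is unavoidable.

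Some limitations should be noted. Optimality refers to the class of systems considered, and a particular system may admit a reduction when $q\ge1$. Theorem~\ref{thm:ivp} shows that every solution satisfies the reduced equation up to a decaying error. It does not assert that every solution is asymptotic to a single exact reduced trajectory. Theorem~\ref{thm:stab} concerns the exact equation, not its truncations. The delays must be constant, and the partial differential equations of Ref.~\citen{Goto} are outside our assumptions.

Within this setting, the amplitude function that the extended method postulates exists, and the equation it satisfies can be computed to any order with an error that does not grow with the delays.

\end{document}
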